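\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,bm,booktabs,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\setenumerate[1]{label=\textup{(\alph*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\w}{{\bm w}}

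\title{Dimension-free bounds for very ampleness on weighted projective spaces and weighted blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d$ be the least common multiple of the weights of a well-formed weighted projective space $\PP$. We prove that $\OO(kd)$ is very ample and projectively normal for every positive integer $k>\dim\Sing\PP$. This is sharp, and its two extreme cases are the bound $k\geq\dim\PP-1$ and the theorem of Muller and Paemurru on pairwise coprime weights. We also give an asymptotically sharp bound in terms of greatest common divisors of weights, and we show that the optimal threshold for weights at most $M$ is asymptotic to $\log M/\log\log M$. The upper bounds apply to weighted blowups as well. Finally, we construct a weighted projective space on which $\OO(d)$ is very ample but not projectively normal.
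\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $Q$ is a nonzero commutative ring with identity. For a graded ring $S$, the Veronese subring $S^{(e)}=\bigoplus_{m\geq0}S_{em}$ is \emph{generated in degree $1$} if $S_e$ generates it as an $S_0$-algebra.

\subsection{Graded polynomial rings and Rees rings}

Let $\w=(w_1,\dots,w_n)$ be a vector of positive integers with least common multiple $d_\w$. We attach to it the graded rings
\[
P_\w:=Q[x_1,\dots,x_n],\quad \deg x_i=w_i,
\qquad\text{and}\qquad
R_\w:=\bigoplus_{m\geq0}t^mI_m,
\]
where $I_m\subseteq P_\w$ is spanned by the monomials of degree at least $m$ and $R_\w$ is graded by the exponent of $t$. Then $\PP_Q(\w):=\Proj P_\w$ is a weighted projective space and $\Proj R_\w\to\mathbb A^n_Q$ is a weighted blowup. For $n\geq2$, the vector $\w$ is \emph{well-formed} if no prime divides $n-1$ of the weights.

\begin{definition}
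Let $\mu(\w)$ be the least positive integer such that $P_\w^{(kd_\w)}$ and $R_\w^{(kd_\w)}$ are both generated in degree $1$ for all $k\geq\mu(\w)$.
\end{definition}

\begin{remark}[{\cite[Remarks 1.4 and 1.19]{MP25}}]\label{rem:geometry}
For $k\geq\mu(\w)$, the line bundle $\OO(kd_\w)$ is very ample on $\PP_Q(\w)$ and relatively very ample on the weighted blowup. The embedding of $\PP_Q(\w)$ is projectively normal when $Q$ is a normal domain and $\w$ is well-formed.
\end{remark}

Our starting point is the following result of Muller and Paemurru.

\begin{theorem}[{\cite[Theorems 1.11, 1.22, 1.24, 1.26 and 1.28]{MP25}}]\label{thm:MP}
We always have $\mu(\w)\leq\max(1,n-1)$. If $\w$ is well-formed, then $\mu(\w)\leq\max(1,n-2)$. If the weights are pairwise coprime, then $\mu(\w)=1$.
\end{theorem}

They also allow $\w$ to be simplified first, for instance by deleting repeated weights. For $P_\w$ over a field, the bound $n-2$ goes back to \cite{EW91,BGT97}. Coprime weights and the sharpness of $n-2$ were studied independently in \cite{ABL25}. More recently, Song, Wen and Zhu \cite{SWZ26} proved that an $N$-dimensional lattice simplex is normal if all its edges have lattice length at least $N-1$. For $P_\w^{(kd_\w)}$, this requires $kd_\w/\lcm(w_i,w_j)\geq n-2$ for all $i\neq j$, which is again $k\geq n-2$ as soon as two weights have least common multiple $d_\w$.

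We go beyond these results in four ways:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item All three parts of Theorem~\ref{thm:MP} follow from one sharp bound that does not involve $n$ (Theorem~\ref{thm:main}).
\item A finer invariant gives an asymptotically sharp bound, and a criterion for $\mu(\w)=1$ that is much weaker than coprimality (Theorem~\ref{thm:breadth}).
\item We find the exact growth of $\mu(\w)$ in terms of the largest weight (Theorem~\ref{thm:max}).
\item We show that very ampleness does not imply generation in degree $1$ (Theorem~\ref{thm:counter}).
\end{enumerate}

\subsection{Sharp upper bound}

\begin{definition}
Let $r(\w)$ be the largest number of weights that have a common prime factor and none of which divides another.
\end{definition}

\begin{theorem}[Theorem~\ref{thm:reduction} and Proposition~\ref{prop:r}]\label{thm:main}
For every weight vector $\w$, we have
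\[
\mu(\w)\leq\max(1,r(\w)).
\]
\end{theorem}

This contains Theorem~\ref{thm:MP}. Dividing by $\gcd(\w)$ does not change $\mu(\w)$, and afterwards $r(\w)\leq n-1$. Well-formed weights have $r(\w)\leq n-2$, and pairwise coprime weights have $r(\w)\leq1$. Repeated weights and additional weights equal to $d_\w$ do not affect $r(\w)$.

For well-formed $\w$, the singular locus of $\PP_{\mathbb C}(\w)$ is the union, over all primes $p$, of the coordinate subspaces on the variables whose weights are divisible by $p$ (see \cite[Section~5]{IF00}). Hence $r(\w)\leq\dim\Sing\PP_{\mathbb C}(\w)+1$, and Remark~\ref{rem:geometry} gives:

\begin{corollary}\label{cor:sing}
Let $\w$ be well-formed. For every positive integer $k>\dim\Sing\PP_{\mathbb C}(\w)$, the line bundle $\OO(kd_\w)$ on $\PP_{\mathbb C}(\w)$ is very ample and projectively normal.
\end{corollary}

The examples of \cite[Example 1.25]{MP25} and \cite{ABL25} show that both statements are sharp.

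\begin{example}[Proposition~\ref{prop:sharp}]\label{exa:sharp}
For every $m\geq3$, there are distinct primes $p_1,\dots,p_m>m^2$ with product $D$ such that $\OO((m-2)D)$ is not very ample on
\[
\PP_Q(1,\dots,1,D/p_1,\dots,D/p_m),
\]
where the weight $1$ occurs any positive number of times. Here $r(\w)=m-1$, and over $\mathbb C$ the singular locus has dimension $m-2$. Thus Corollary~\ref{cor:sing} is optimal for every possible pair $(\dim\PP,\dim\Sing\PP)$.
\end{example}

\subsection{Breadth}

The name of the next invariant comes from lattice theory.

\begin{definition}
The \textbf{breadth} $b(\w)$ is the least positive integer $b$ such that every nonempty set of weights has a subset of at most $b$ elements with the same greatest common divisor.
\end{definition}

Suppose that $j\geq2$ weights have no proper subset with the same greatest common divisor. None of them divides another, and for each of them some prime divides it to a lower power than it divides all the others. These $j$ primes are distinct. Writing $\omega$ for the number of distinct prime factors, we obtain
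\begin{equation}\label{eqn:b}
b(\w)\leq r(\w)+1,\qquad b(\w)\leq\max(1,\omega(d_\w)),\qquad b(\w)\leq1+\max_i\omega(w_i).
\end{equation}

\begin{theorem}[Corollary~\ref{cor:breadth} and Proposition~\ref{prop:two}]\label{thm:breadth}
Let $b:=b(\w)$.
\begin{enumerate}
\item We have $\mu(\w)<9b/2$. As $b\to\infty$, uniformly in $\w$,
\[
\mu(\w)\leq b+O\Bigl(\frac{b\log\log b}{\log b}\Bigr).
\]
\item If every prime factor of $d_\w$ is at least $b^2$, then $\mu(\w)\leq\max(1,b-1)$.
\item If $b\leq2$, then $\mu(\w)=1$.
\end{enumerate}
\end{theorem}

Example~\ref{exa:sharp} has $b(\w)=m$ and $\mu(\w)=m-1$, so (b) is sharp and (a) is asymptotically sharp. Part (c) covers pairwise coprime weights. It also covers any number of weights for which $d_\w$ has at most two prime factors, such as all $(a+1)^2$ divisors of $6^a$.

\begin{question}\label{que:b}
Is $\mu(\w)\leq\max(1,b(\w)-1)$ for every $\w$?
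\end{question}

\begin{remark}
We have not been able to settle Question~\ref{que:b} in general. The theorems above answer it when $b(\w)=r(\w)+1$, when $b(\w)\leq2$, when $d_\w$ has no small prime factors, and up to a factor $1+o(1)$ in all cases. Take as weights all divisors of an integer $d$ with $\omega(d)\geq2$. By Lemma~\ref{lem:very ample}, a positive answer would imply that a minimal zero-sum sequence modulo $d$ consisting of divisors of $d$ has sum less than $\omega(d)\,d$. This is predicted by the conjectured value of the cross number of a cyclic group (see \cite{KZ91,Gir09}), but we know of no proof for general $d$.
\end{remark}

\subsection{Bounded weights}

A computer search in \cite[Theorems 1.33 and 1.37]{MP25} shows that $\mu(\w)\leq2$ when all weights are less than $42$. We determine what happens for large weights. Let $\nu(\w)\leq\mu(\w)$ be the least positive integer $k$ such that $\OO(kd_\w)$ is very ample on $\PP_Q(\w)$.

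\begin{theorem}[Section~\ref{sec:max}]\label{thm:max}
Let $\w$ range over the weight vectors of all lengths with entries at most $M$. As $M\to\infty$,
\[
\max_\w\nu(\w)\sim\max_\w\mu(\w)\sim\frac{\log M}{\log\log M}.
\]
\end{theorem}

\subsection{Very ampleness without generation in degree 1}

On a weighted projective $3$-space, every very ample line bundle is projectively normal \cite{Oga05}. This fails for a fake weighted projective space in \cite[Example 2.3]{CHHH14}. The case of weighted projective spaces was left open in \cite[Section 2.3]{ABL25} and \cite[Question 1.5]{MP25}.

\begin{theorem}[Section~\ref{sec:counter}]\label{thm:counter}
There is a well-formed $\w\in\Z_{\geq1}^{13}$ such that $\OO(d_\w)$ is very ample on $\PP_Q(\w)$, but $P_\w^{(d_\w)}$ is not generated in degree $1$. Moreover, $\OO(d_\w)$ is not very ample on $\PP_Q(w_1,\dots,w_{13},d_\w)$.
\end{theorem}

This answers Questions 1.5 and 3.8(c) of \cite{MP25} in the negative, already for $k=1$. We do not settle the corresponding questions for weighted blowups, or for weight vectors containing the weight $1$.

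\subsection{Overview of the paper}

Section~\ref{sec:relating} translates the problems into questions on sequences of fractions and introduces an invariant $\tau$ that bounds $\mu$. Section~\ref{sec:tools} estimates $\tau$ and then lowers the resulting bound on $\mu$ by one, which is the step that makes Theorem~\ref{thm:main} sharp. Sections~\ref{sec:upper} and~\ref{sec:lower} contain the upper and lower bounds, and Section~\ref{sec:counter} proves Theorem~\ref{thm:counter}.

\begin{remark}
Grouping terms into subsequences with smaller denominators is a standard method in zero-sum theory; see \cite{LK89}. Lemmas~\ref{lem:merge} and~\ref{lem:smooth} are versions of it. They are close to the estimates of Krause and Zahlten \cite{KZ91} and Girard \cite{Gir09}, which bound the cross number of $\Z/d\Z$ in terms of the prime factors of $d$.
\end{remark}

\section{Relating sequences to rings and very ampleness}\label{sec:relating}

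\subsection{Notation}

The letter $\Lambda$ always denotes a finite set of positive integers, ordered by divisibility. We set $\lcm\emptyset:=1$.

\begin{center}
\begin{tabular}{lp{11cm}}
\toprule
$\Lambda_\w$ & The set $\{d_\w/w_1,\dots,d_\w/w_n\}$.\\
$\Lambda:g$ & The set $\{\lambda/\gcd(\lambda,g)\mid\lambda\in\Lambda\}$, for a positive integer $g$.\\
width of $\Lambda$ & The largest size of an antichain in $\Lambda$.\\
$b(\Lambda)$ & The least $b\geq1$ such that every subset of $\Lambda$ has a subset of at most $b$ elements with the same least common multiple.\\
$v_p$ & The $p$-adic valuation.\\
$\bm v\preceq\bm u$ & The inequalities $v_i\leq u_i$ for all $i$.\\
\bottomrule
\end{tabular}
\end{center}

We have $b(\Lambda_\w)=b(\w)$. The map $\lambda\mapsto\lambda/\gcd(\lambda,g)$ preserves divisibility and least common multiples. Hence $b(\Lambda)$ does not increase when $\Lambda$ is replaced by a subset or by $\Lambda:g$.

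\begin{definition}
A \textbf{sequence} $S$ over $\Lambda$ is a finite unordered list of terms $(x,\lambda)\in\mathbb Q\times\Lambda$ with $\lambda x\in\Z$. We call $\lambda$ the \textbf{label} of the term. The \textbf{sum} of $S$ is $\sum x$ and its \textbf{mass} is $\|S\|:=\sum1/\lambda$. A \textbf{block} of $S$ is a nonempty subsequence with integer sum. A block is \textbf{light} if its mass is at most $1$. We write $\tau(\Lambda)$ for the largest mass of a sequence over $\Lambda$ without a light block.
\end{definition}

The pigeonhole principle, applied to partial sums, shows that
\begin{equation}\label{eqn:pigeon}
\text{any list of $g$ elements of $\tfrac1g\Z$ has a nonempty sublist with integer sum.}
\end{equation}
In a sequence without a light block, each label $\lambda$ therefore occurs at most $\lambda-1$ times. So $\tau(\Lambda)$ is well defined, and $\tau(\Lambda)=\tau(\Lambda\setminus\{1\})$.

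For a sequence $S$ over $\Lambda$, let $gS$ be the sequence over $\Lambda:g$ obtained by replacing each term $(x,\lambda)$ with $(gx,\lambda/\gcd(\lambda,g))$. Blocks of $gS$ correspond to nonempty subsequences of $S$ with sum in $\frac1g\Z$.

\subsection{Generation in degree 1}

For $\bm u\in\Z_{\geq0}^n$, let $S_{\bm u}$ be the sequence over $\Lambda_\w$ with $u_i$ terms $(w_i/d_\w,\,d_\w/w_i)$ for each $i$. Its sum and its mass both equal $\w\cdot\bm u/d_\w$, and its subsequences are the $S_{\bm v}$ with $\bm v\preceq\bm u$. In particular, its light blocks have mass exactly $1$.

\begin{lemma}\label{lem:generation}
Let $k\geq1$ be an integer. If every $S_{\bm u}$ of mass at least $2k$ has a subsequence of mass $k$, then $P_\w^{(kd_\w)}$ and $R_\w^{(kd_\w)}$ are generated in degree $1$. The hypothesis holds if $\tau(\Lambda_\w)<k+1$. Hence $\mu(\w)\leq\max(1,\lfloor\tau(\Lambda_\w)\rfloor)$.
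\end{lemma}

\begin{proof}
Let $m\geq2$. By hypothesis, a monomial of degree $mkd_\w$ (respectively, at least $mkd_\w$) is the product of one of degree $kd_\w$ and one of degree $(m-1)kd_\w$ (respectively, at least $(m-1)kd_\w$). Induction on $m$ gives the claim for $P_\w$ (respectively, $R_\w$).

If $\tau(\Lambda_\w)<k+1$, then we can remove a light block from $S_{\bm u}$ as long as the remaining mass is at least $k+1$. Starting from mass at least $2k$, this yields $k$ disjoint blocks of mass $1$.
\end{proof}

\subsection{Very ampleness}

\begin{definition}
Let $M_i$ be the monoid of all $\bm u\in\Z_{\geq0}^n$ with $u_i=0$ and $w_i\mid\w\cdot\bm u$. A vector is \textbf{$i$-minimal} if it is a minimal element of $M_i\setminus\{\bm0\}$ with respect to $\preceq$.
\end{definition}

The following is the usual toric criterion; compare the proof of \cite[Proposition 2.12]{MP25}.

\begin{lemma}\label{lem:very ample}
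Let $n\geq2$ and $k\geq1$. The line bundle $\OO(kd_\w)$ on $\PP_Q(\w)$ is very ample if and only if $\w\cdot\bm u\leq kd_\w$ for every $i$ and every $i$-minimal $\bm u$.
\end{lemma}

\begin{proof}
The monomials of degree $kd_\w$ span the global sections and define a proper morphism to a projective space. The preimage of the chart belonging to $x_i^{kd_\w/w_i}$ is $D_+(x_i)$, and these open sets cover $\PP_Q(\w)$. So the line bundle is very ample exactly when, for each $i$, the fractions $f/x_i^{kd_\w/w_i}$ with $f$ a monomial of degree $kd_\w$ generate the $Q$-algebra $(P_\w)_{(x_i)}$.

Forgetting the exponent of $x_i$ identifies this algebra with $Q[M_i]$, and these fractions with the $\bm u\in M_i$ satisfying $\w\cdot\bm u\leq kd_\w$. A subset generates $M_i$ exactly when it contains all the $i$-minimal vectors.
\end{proof}

\section{Tools for finding blocks}\label{sec:tools}

\subsection{Light blocks}

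\begin{lemma}\label{lem:merge}
The invariant $\tau$ has the following properties:
\begin{enumerate}
\item $\tau(\Lambda\cup\Lambda')\leq\tau(\Lambda)+\tau(\Lambda')$,
\item if $g$ divides every element of $\Lambda$, then $\tau(\Lambda)\leq1+(\tau(\Lambda:g)-1)/g$,
\item if $\Lambda$ has width at most $r$, where $r\geq1$, then $\tau(\Lambda)<r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Split a sequence according to its labels.

(b) Let $S$ be a sequence over $\Lambda$ without a light block. Remove light blocks from $gS$ for as long as possible. Each corresponds to a subsequence of $S$ with sum in $\frac1g\Z$ and mass at most $1/g$. If there were $g$ of them, then \eqref{eqn:pigeon} would give a light block of $S$. Hence $g\|S\|=\|gS\|\leq g-1+\tau(\Lambda:g)$.

(c) By Dilworth's theorem, $\Lambda$ is a union of $r$ chains, so by (a) it suffices to treat a chain. We may assume that $\Lambda$ is nonempty and $1\notin\Lambda$. For $g:=\min\Lambda$, the chain $(\Lambda:g)\setminus\{1\}$ is shorter than $\Lambda$. The claim follows from (b) by induction.
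\end{proof}

\begin{lemma}\label{lem:smooth}
Let $y\geq1$ be real. If no prime factor of $\lcm\Lambda$ exceeds $y$, then $\tau(\Lambda)<y$.
\end{lemma}

\begin{proof}
We use induction on $\lcm\Lambda$. If $\lcm\Lambda=1$, then $\tau(\Lambda)=0$. Otherwise, let $p$ be its largest prime factor, let $\Lambda_1$ be the set of multiples of $p$ in $\Lambda$, and let $\Lambda_0:=\Lambda\setminus\Lambda_1$. We have $\tau(\Lambda_0)\leq p-2$. This is clear for $p=2$, holds for $p=3$ because $\Lambda_0$ is then a chain, and follows from the induction hypothesis for $p\geq5$. The induction hypothesis also gives $\tau(\Lambda_1:p)<p$. By Lemma~\ref{lem:merge},
\[
\tau(\Lambda)<(p-2)+1+\frac{p-1}{p}<p\leq y.\qedhere
\]
\end{proof}

\subsection{Blocks below the threshold for light blocks}

We say that a set $T$ of integers \emph{covers} $\Lambda$ if every element of $\Lambda$ is divisible by an element of $T$. Prime powers are understood to be greater than $1$.

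\begin{lemma}\label{lem:cover}
If a set of prime powers covers $\Lambda$, then so does one of its subsets with at most $b(\Lambda)$ elements.
\end{lemma}

\begin{proof}
Let $T$ be a minimal covering subset. For each $q\in T$, some $\lambda_q\in\Lambda$ is divisible by $q$ and by no other element of $T$. Since $q$ is a prime power, it does not divide the least common multiple of the $\lambda_{q'}$ with $q'\neq q$. So no proper subset of the $|T|$-element set $\{\lambda_q\mid q\in T\}$ has the same least common multiple.
\end{proof}

\begin{definition}
Let $s\geq2$ be an integer. A class $\mathcal C$ of finite sets of positive integers is \textbf{$s$-admissible} if it is closed under taking subsets and under all the operations $\Lambda\mapsto\Lambda:g$, and every $\Lambda\in\mathcal C$ satisfies
\[
b(\Lambda)\leq s\qquad\text{and}\qquad\tau(\Lambda)<s+1.
\]
\end{definition}

\begin{proposition}\label{prop:block}
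Let $\Lambda$ belong to an $s$-admissible class. Then every sequence $S$ over $\Lambda$ with $\|S\|\geq s$ has a block different from $S$.
\end{proposition}

\begin{proof}
We use induction on $\lcm\Lambda$, and may assume that $\Lambda$ is the set of labels of $S$. Since $s\geq2$, the sequence has at least two terms. So if $1\in\Lambda$, a single term with label $1$ is the required block.

Otherwise, at most $s$ primes cover $\Lambda$ by Lemma~\ref{lem:cover}. For one of them, say $p$, the terms whose labels are divisible by $p$ have total mass at least $1$. Passing to $pS$ multiplies the masses of these terms by $p$ and preserves the masses of the others. Hence
\[
\|pS\|\geq s+p-1.
\]
As $\tau(\Lambda:p)<s+1$, we can successively remove $p-1$ light blocks from $pS$: before each removal, the remaining mass is at least $s+1$. What is left is a sequence $S'$ over $\Lambda:p$ of mass at least $s$. Since $\lcm(\Lambda:p)<\lcm\Lambda$, the induction hypothesis gives a block of $S'$ different from $S'$.

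We have found $p$ disjoint nonempty subsequences of $S$ with sums in $\frac1p\Z$ whose union is not $S$. By \eqref{eqn:pigeon}, the union of some of them is a block.
\end{proof}

\begin{theorem}\label{thm:reduction}
If $\Lambda_\w$ belongs to an $s$-admissible class, then $\mu(\w)\leq s-1$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:generation} applies directly to every $k\geq s$. Let $k=s-1$ and $\|S_{\bm u}\|\geq2k$. Since $\tau(\Lambda_\w)<k+2$, we can remove $k-1$ blocks of mass $1$ from $S_{\bm u}$. The remainder has mass at least $k+1=s$, so it contains a block by Proposition~\ref{prop:block}.

Let $B$ be a minimal block of the remainder. Proposition~\ref{prop:block}, now applied to $B$, shows that $\|B\|<s$. The mass of $B$ equals its sum, so it is an integer $j\in\{1,\dots,k\}$. Together with $k-j$ of the removed blocks, $B$ forms a subsequence of mass $k$. We conclude by Lemma~\ref{lem:generation}.
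\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection{Weights with a common factor}

For a prime $p$, let
\[
A_p(\Lambda):=\{\lambda\in\Lambda\mid v_p(\lambda)<v_p(\lcm\Lambda)\}.
\]
If $d_\w/w_i\in A_p(\Lambda_\w)$, then $p$ divides $w_i$. So $A_p(\Lambda_\w)$ has width at most $r(\w)$. Theorem~\ref{thm:main} therefore follows from Theorem~\ref{thm:reduction} and the next result, with $r=\max(1,r(\w))$.

\begin{proposition}\label{prop:r}
Let $r\geq1$. The class of all $\Lambda$ such that $A_p(\Lambda)$ has width at most $r$ for every prime $p$ is $(r+1)$-admissible.
\end{proposition}

\begin{proof}
If $\Lambda'\subseteq\Lambda$, then $A_p(\Lambda')\subseteq A_p(\Lambda)$. The set $A_p(\Lambda:g)$ is contained in the image of $A_p(\Lambda)$ under the order-preserving map $\lambda\mapsto\lambda/\gcd(\lambda,g)$, and an antichain in this image lifts to an antichain. So the class is closed under both operations.

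Let $\Lambda$ be in the class, and let $\Gamma\subseteq\Lambda$ be a nonempty set with no proper subset of the same least common multiple. Then $\Gamma$ is an antichain. Fix $\gamma\in\Gamma$. Some prime $p$ divides $\gamma$ to a higher power than it divides the other elements of $\Gamma$, so $\Gamma\setminus\{\gamma\}\subseteq A_p(\Lambda)$. Hence $|\Gamma|\leq r+1$, which proves $b(\Lambda)\leq r+1$.

We prove $\tau(\Lambda)<r+2$ by induction on $\lcm\Lambda$. By Lemma~\ref{lem:smooth}, we may assume that $\lcm\Lambda$ has a prime factor $p>r+2$. All elements of $\Lambda_1:=\Lambda\setminus A_p(\Lambda)$ are divisible by $p$, and $\tau(\Lambda_1:p)<r+2$ by induction. Lemma~\ref{lem:merge} gives
\[
\tau(\Lambda)\leq\tau(A_p(\Lambda))+\tau(\Lambda_1)<r+1+\frac{r+1}{p}<r+2.\qedhere
\]
\end{proof}

\subsection{Arbitrary breadth}

\begin{lemma}\label{lem:breadth}
Let $b(\Lambda)\leq b$ and $y\geq1$. Suppose that the reciprocals of the $b$ smallest primes greater than $y$ have sum at most $\rho<1$. Then
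\[
\tau(\Lambda)<1+\frac{t+b-1}{1-\rho}
\]
with $t=y$. If all prime factors of $\lcm\Lambda$ exceed $y$, then this holds with $t=0$.
\end{lemma}

\begin{proof}
Put $E:=(t+b-1)/(1-\rho)\geq t$ and use induction on $\lcm\Lambda$. Let $\Lambda_0$ consist of the elements of $\Lambda$ with no prime factor greater than $y$. Then $\tau(\Lambda_0)\leq t$, by Lemma~\ref{lem:smooth} in the first case and because $\Lambda_0\subseteq\{1\}$ in the second. So we may assume that $\Lambda\neq\Lambda_0$.

By Lemma~\ref{lem:cover}, the set $\Lambda\setminus\Lambda_0$ is covered by a set $T$ of at most $b$ prime factors of $\lcm\Lambda$, all greater than $y$. For each $p\in T$, apply Lemma~\ref{lem:merge}(b) and the induction hypothesis to the multiples of $p$ in $\Lambda$. This gives
\[
\tau(\Lambda)<t+\sum_{p\in T}\Bigl(1+\frac Ep\Bigr)\leq t+b+\rho E=1+E.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:breadth}
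Parts \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:breadth} hold.
\end{corollary}

\begin{proof}
If $b=1$, then $\Lambda_\w$ is a chain and $\mu(\w)=1$ by Lemmas~\ref{lem:generation} and~\ref{lem:merge}(c). Let $b\geq2$.

(a) First take $y=b$. The $i$th prime greater than $b$ is at least $b+2i-1$, and by convexity
\[
\sum_{i=1}^b\frac1{b+2i-1}\leq\int_0^b\frac{dx}{b+2x}=\frac{\log3}{2}<0.55.
\]
Hence $\tau(\Lambda_\w)<1+(2b-1)/0.45<9b/2$. For large $b$, take $y=b/\log b$ instead. The $b$ smallest primes greater than $y$ are $O(b\log b)$, so Mertens' theorem allows $\rho=O(\log\log b/\log b)$. Thus $\tau(\Lambda_\w)\leq b+O(b\log\log b/\log b)$. Both bounds pass to $\mu(\w)$ by Lemma~\ref{lem:generation}.

(b) Consider the class of all $\Lambda$ such that $b(\Lambda)\leq b$ and all prime factors of $\lcm\Lambda$ are at least $b^2$. Lemma~\ref{lem:breadth} with $y=b^2-1$, $\rho=1/b$ and $t=0$ gives $\tau(\Lambda)<b+1$. So the class is $b$-admissible and Theorem~\ref{thm:reduction} applies.
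\end{proof}

\subsection{Breadth two}

Theorem~\ref{thm:breadth}(c) follows from Theorem~\ref{thm:reduction} and the next result.

\begin{proposition}\label{prop:two}
The class of all $\Lambda$ with $b(\Lambda)\leq2$ is $2$-admissible.
\end{proposition}

\begin{proof}
We must show that $\tau(\Lambda)<3$. We use induction on $\lcm\Lambda$ and may assume that $\Lambda$ is nonempty and $1\notin\Lambda$. For $q\geq2$, let $\Lambda_q$ be the set of multiples of $q$ in $\Lambda$. Lemma~\ref{lem:merge}(b) and the induction hypothesis give $\tau(\Lambda_q)<1+2/q$. There are three cases.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Suppose that $\Lambda$ contains none of $2,3,6$. Then the prime powers $q\geq4$ cover $\Lambda$, and by Lemma~\ref{lem:cover} two of them suffice. So $\tau(\Lambda)<2(1+2/4)=3$.
\item Suppose that $\Lambda$ contains $p\in\{2,3\}$. If $\lambda,\lambda'\in\Lambda\setminus\Lambda_p$ were incomparable, then no two of $p,\lambda,\lambda'$ would have the same least common multiple as all three. So $\Lambda\setminus\Lambda_p$ is a chain and $\tau(\Lambda)<1+(1+2/p)\leq3$.
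\item Suppose that $6\in\Lambda$ and $2,3\notin\Lambda$. The prime powers $q\geq3$ cover $\Lambda$, and only $q=3$ divides $6$. By Lemma~\ref{lem:cover}, a single $q\geq4$ divides all elements of $X:=\Lambda\setminus\Lambda_3$. For $\lambda,\lambda'\in X$ of the same parity, $\lambda'\mid\lcm(6,\lambda)$ implies $\lambda'\mid\lambda$. Considering the triple $6,\lambda,\lambda'$ as in (2), we see that $X$ is a union of two chains. Hence $\tau(X:q)<2$ and $\tau(X)<5/4$. So $\tau(\Lambda)<5/4+5/3<3$.\qedhere
\end{enumerate}
\end{proof}

\section{Lower bounds}\label{sec:lower}

Given labels $\lambda_1,\dots,\lambda_n$ with greatest common divisor $1$ and least common multiple $d$, the weights $w_i:=d/\lambda_i$ satisfy $d_\w=d$. We view $S_{\bm u}$ as a list of fractions $1/\lambda_j$. A nonzero $\bm u$ with $u_i=0$ is $i$-minimal exactly when this list has sum in $\frac1{\lambda_i}\Z$ and no proper nonempty sublist does. In that case, $\nu(\w)\geq\|S_{\bm u}\|$ by Lemma~\ref{lem:very ample}.

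\subsection{Sharpness}

We include a short proof of the known example, in a form with large primes.

\begin{proposition}[{cf.\ \cite[Section 8]{MP25} and \cite{ABL25}}]\label{prop:sharp}
Primes as in Example~\ref{exa:sharp} exist for every $m\geq3$.
\end{proposition}

\begin{proof}
Choose distinct primes $p_2,\dots,p_m>m^2$. By Dirichlet's theorem, there is a larger prime $p_1$ such that $D:=p_1\cdots p_m$ satisfies $D/p_i\equiv1\pmod{p_i}$ for all $i\geq2$. The labels are $D,p_1,\dots,p_m$. Consider the list with one fraction $1/D$ and with $p_i-1$ fractions $1/p_i$ for each $i\geq2$. Its sum exceeds $m-2$, and it lies in $\frac1{p_1}\Z$ by the congruences.

If a sublist has sum in $\frac1{p_1}\Z$, then so does its complement. One of the two omits $1/D$. In that one, the multiplicity of each $1/p_i$ is divisible by $p_i$, so it is empty. Hence $\nu(\w)>m-2$.
\end{proof}

\subsection{Bounded weights}\label{sec:max}

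\begin{proof}[Proof of Theorem~\ref{thm:max}]
A positive integer at most $M$ has at most $(1+o(1))\log M/\log\log M$ distinct prime factors. So the upper bound for $\mu$ follows from \eqref{eqn:b} and Theorem~\ref{thm:breadth}(a). It remains to prove the lower bound for $\nu$. Fix $\varepsilon\in(0,1/2)$, let $M$ be large, and define $z$ and $x$ by
\[
\log M=\tfrac34(1+\varepsilon)z^2,\qquad x:=z^{2+\varepsilon}.
\]

\textbf{Step 1: the moduli.} Let $\pi(x;q,a)$ count the primes $p\leq x$ with $p\equiv a\pmod q$. The Bombieri--Vinogradov theorem (\cite[Chapter 17]{IK04}) gives
\[
\sum_{q\leq z}\Bigl|\pi(x;q,-1)-\frac{\pi(x)}{\varphi(q)}\Bigr|=O_\varepsilon\Bigl(\frac{x}{(\log x)^3}\Bigr).
\]
Let $\mathcal L$ be the set of primes $\ell\in(z/2,z]$ with $\pi(x;\ell,-1)\geq\pi(x)/(2z)$. Every other prime in this interval contributes at least $\pi(x)/(2z)$ to the sum, so there are only $O_\varepsilon(z/(\log z)^2)$ of those. By the prime number theorem,
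\[
m:=\sum_{\ell\in\mathcal L}(\ell-1)\sim\frac{3z^2}{8\log z}\sim\frac{\log M}{(1+\varepsilon)\log\log M}.
\]
Put $L:=\prod_{\ell\in\mathcal L}\ell\leq4^z$. Choose $c\in\{1,\dots,L\}$ with $cL/\ell\equiv-1\pmod\ell$ for all $\ell\in\mathcal L$. Then $c$ is coprime to $L$ and has at most $2z$ prime factors.

\textbf{Step 2: the weights.} Call a prime $p$ \emph{available} for $\ell$ if $z<p\leq x$, $p\nmid c$ and $p\equiv-1\pmod\ell$. For large $z$, at least $2z$ primes are available for each $\ell\in\mathcal L$. Since $(z/2)^3>x+1$, each prime is available for at most two elements of $\mathcal L$. Hence any $j$ elements of $\mathcal L$ have at least $jz$ available primes in total. By Hall's marriage theorem, we can assign $\ell-1$ available primes to each $\ell$ so that all $m$ assigned primes are distinct.

Take as labels $c$, $cL$, and the numbers $p$ and $\ell p$ for each $\ell\in\mathcal L$ and each $p$ assigned to $\ell$. Their greatest common divisor is $1$. Their least common multiple $d$ satisfies
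\[
\log d\leq m\log x+2\log L=\bigl(\tfrac38(2+\varepsilon)+o(1)\bigr)z^2\leq\log M.
\]
So all the weights are at most $M$.

\textbf{Step 3: a minimal vector.} For $p$ assigned to $\ell$, the \emph{packet} of $p$ consists of one fraction $1/(\ell p)$ and of $a_p:=p-(p+1)/\ell$ fractions $1/p$. Its sum is $1-1/\ell$. Consider the list formed by all the packets and one fraction $1/(cL)$. Its sum is
\[
\frac1{cL}+\sum_{\ell\in\mathcal L}\frac{(\ell-1)^2}{\ell}\equiv\frac1{cL}+\sum_{\ell\in\mathcal L}\frac1\ell\pmod{\Z},
\]
which lies in $\frac1c\Z$ by the choice of $c$.

Suppose that a sublist has sum in $\frac1c\Z$. Passing to the complement if necessary, assume that it omits $1/(cL)$. If it contains $e$ fractions $1/(\ell p)$ and $a$ fractions $1/p$, then $p\mid e+a\ell$. Since $a_p<p$, this forces $(e,a)=(0,0)$ or $(e,a)=(1,a_p)$. So the sublist is a union of packets. The number of its packets belonging to $\ell$ must be divisible by $\ell$ and is at most $\ell-1$. So the sublist is empty.

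Therefore $\nu(\w)\geq m(1-2/z)$. As $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

\section{A very ample line bundle that is not projectively normal}\label{sec:counter}

We prove Theorem~\ref{thm:counter}. The obstruction is that three objects of size $2$ cannot be divided into two groups of size $3$. That a dilation of a lattice polytope can fail to be normal although a smaller dilation is normal was shown in \cite{CHHH14}. Here an additional variable turns the failing multiple into $\OO(d_\w)$ itself, while preserving very ampleness.

Let $D_1:=2821$, $D_2:=30$ and $D_3:=3553$. These numbers are squarefree and pairwise coprime. Let $\Gamma_j$ consist of $D_j$ and its prime factors:
\[
\Gamma_1=\{7,13,31,2821\},\qquad\Gamma_2=\{2,3,5,30\},\qquad\Gamma_3=\{11,17,19,3553\}.
\]
Every divisor of $D_1$ is congruent to $1$ modulo $3$. Put $D:=D_1D_2D_3$. We take a variable $x_\gamma$ of weight $D/\gamma$ for each $\gamma\in\Gamma_1\cup\Gamma_2\cup\Gamma_3$, and a variable $y$ of weight $3D/D_1$. This defines $\w\in\Z_{\geq1}^{13}$ with $d_\w=3D$. It is well-formed, because a prime $p\in\Gamma_j$ divides neither $D/p$ nor $D/D_j$.

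Define the \emph{size} of a monomial to be its degree divided by $D$. Thus $x_\gamma$ has size $1/\gamma$, the variable $y$ has size $3/D_1$, and degree $d_\w$ corresponds to size $3$. The \emph{$j$th part} of a monomial is its factor in the variables $x_\gamma$ with $\gamma\in\Gamma_j$, where $y$ is included in the first part. We use two facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item If a monomial has size in $\frac1{D_1}\Z$, then its second and third parts have integer sizes. If its size is an integer, then all three parts do. This holds because the $D_j$ are pairwise coprime.
\item For fixed $j$, a monomial of size at least $3$ in the $x_\gamma$ with $\gamma\in\Gamma_j$ has a divisor of size $1$. This holds by Lemma~\ref{lem:merge}(c), because $\Gamma_j$ has width $3$.
\end{enumerate}

\begin{proposition}\label{prop:hole}
There is a monomial of degree $2d_\w$ with no divisor of degree $d_\w$.
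\end{proposition}

\begin{proof}
The identities
\[
\frac1{2821}+\frac57+\frac{10}{13}+\frac{16}{31}
=\frac1{30}+\frac12+\frac23+\frac45
=\frac1{3553}+\frac8{11}+\frac{10}{17}+\frac{13}{19}=2
\]
show that the monomials
\[
f_1:=x_{2821}\,x_7^5x_{13}^{10}x_{31}^{16},\qquad
f_2:=x_{30}\,x_2x_3^2x_5^4,\qquad
f_3:=x_{3553}\,x_{11}^8x_{17}^{10}x_{19}^{13}
\]
have size $2$. If $f_j$ is a product of two monomials of integer size, then one of them omits $x_{D_j}$. In that factor, the exponent of each $x_p$ is divisible by $p$ and less than $p$, so the factor is $1$. By (F1), every divisor of $f_1f_2f_3$ of integer size therefore has even size. In particular, none has size $3$.
\end{proof}

Thus $P_\w^{(d_\w)}$ is not generated in degree $1$. If we append a fourteenth weight $d_\w$, then the exponent vector of $f_1f_2f_3$ is $14$-minimal, and Lemma~\ref{lem:very ample} gives the last assertion of Theorem~\ref{thm:counter}. It remains to prove very ampleness on $\PP_Q(\w)$.

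\begin{lemma}\label{lem:three}
Every monomial of integer size is a product of monomials of sizes $1$, $2$ and $3$.
\end{lemma}

\begin{proof}
Otherwise, some monomial $f$ of integer size at least $4$ has no divisor of integer size other than $1$ and $f$. By (F1), only one of its parts is nontrivial. Write $f=y^tf'$, where $f'$ does not involve $y$. By (F2), the size of $f'$ is less than $3$. Hence $t>D_1/3$, and $f$ equals its first part.

If $f'=1$, then $f=y^{D_1}$, which has size $3$. So $f'$ is divisible by some $x_\gamma$ with $\gamma\in\Gamma_1$. The number $e:=\frac{D_1}{\gamma}\cdot\frac{\gamma-1}{3}$ is an integer less than $t$. So $x_\gamma y^e$ is a divisor of $f$ of size $1$, a contradiction.
\end{proof}

\begin{proposition}
The line bundle $\OO(d_\w)$ is very ample on $\PP_Q(\w)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:very ample}, it suffices to show that each monoid $M_i$ is generated by elements of size at most $3$. We identify exponent vectors with monomials.

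First let $i$ be the index of $x_\gamma$. An element $f\in M_i$ has size in $\frac1\gamma\Z$, so $x_\gamma^af$ has integer size for some $a\geq0$. Factor this monomial by Lemma~\ref{lem:three} and set $x_\gamma=1$ in each factor. This writes $f$ as a product of elements of $M_i$ of size at most $3$.

Now let $i$ be the index of $y$. For a monomial of size $a/D_1$ with $a\in\Z$, call the class of $a$ modulo $3$ its \emph{residue}. Then $M_i$ consists of the monomials without $y$ that have residue $0$. Let $f\in M_i$. By (F1) and (F2), each of its second and third parts is a product of monomials of size $1$ and at most one monomial of size $2$. Split its first part into single variables. Since all divisors of $D_1$ are $1$ modulo $3$, we have written $f$ as a product of
\begin{itemize}
\item some number $\alpha$ of factors with residue $1$ and size at most $1$, and
\item some number $\beta\leq2$ of factors with residue $2$ and size $2$.
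\end{itemize}
As $f$ has residue $0$, we have $\alpha\equiv\beta\pmod3$. Since $\beta\leq2$, this forces $\alpha\geq\beta$. Pair each factor of the second kind with one of the first kind, and arrange the remaining factors in triples. Each of the resulting products lies in $M_i$ and has size at most $3$.
\end{proof}

\end{document}
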